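# The vertex law of a thin junction: nonlinear transport and the sharp rate $\varepsilon^{1/4}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a viscous scalar conservation law in a junction of any number of pipes, with pipe width and diffusivity of order $\varepsilon$. The flux may be non-convex, the flow may be sheared and non-potential, and solutions may contain shocks. We prove convergence to a conservation law on the graph, with a vertex law determined by a stationary cell problem. For $BV$ data the $L^1$ error is $O(\varepsilon^{1/4})$, and this exponent is optimal. The classical vertex conditions, complete mixing and the vanishing-viscosity coupling, arise in the limit of zero node Péclet number and are incorrect in general. Finally, some conservative $L^1$-contractive vertex laws cannot be approximated by any junction.

## 1. Introduction

When a network of pipes shrinks to a graph and convection dominates, one expects a first-order conservation law on each edge. Mass balance does not determine what happens at a vertex. Which vertex condition does the multidimensional problem select?

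**Previous results.** Mel'nyk and Rohde [16] constructed complete asymptotic expansions for linear transport in three pipes, with smooth data and a potential flow in the node. They posed two open problems: junctions with $n$ inlets and $m$ outlets, and non-potential flows. Their motivation was the vertex problem for conservation laws on networks. The sequels [17, 18] add more pipes and wall interactions. There the convection remains linear, the node flow remains potential, and vertex conditions beyond mass balance are chosen rather than derived. Nonlinear convection is treated in [19] for a single cylinder. Incomplete mixing at intersections is known from computations [4].

On graphs, $L^1$-contractive vertex conditions are described by *germs* [2, 10, 11, 20]. Particular germs have been derived from models that are already one-dimensional, such as viscosity on the graph [1, 7] and traffic lights [6].

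On the line, Kuznetsov's rate $\varepsilon^{1/2}$ is classical [15]. Across flux discontinuities, rates are known for numerical methods with monotone fluxes [3], with fluxes of Panov type [13], and for front tracking on two edges [12]. I know of no earlier $L^1$ rate for the viscous limit at a vertex with general fluxes, even in one dimension.

**New results.** Theorems 1 and 2 answer both questions of [16], for nonlinear fluxes and without convexity, monotonicity or non-degeneracy assumptions. Theorem 3 shows that the rate is sharp. Theorems 4 and 5 address which vertex laws occur. Unlike [16], we take straight pipes without wall sources, and we do not construct higher-order terms.

## 2. Setting and results

Let $\Xi\subset\mathbb R^d$ be a smooth connected domain consisting of a bounded node and $N$ disjoint pipes $(0,\infty)\times\omega_i$ with bounded connected cross-sections. In pipe $i$ we write $\xi=(s,y)$, let $e_i$ be the axial direction pointing away from the node, and put $m_i=|\omega_i|$. Let $\Xi_L$ be the domain truncated at $s=L$. We consider
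$$
\partial_tu^\varepsilon+\operatorname{div}\big(F(x/\varepsilon,u^\varepsilon)-\varepsilon A(x/\varepsilon)\nabla u^\varepsilon\big)=0\quad\text{in }\varepsilon\Xi, \tag{2.1}
$$
with zero total flux through the wall. A *junction* is a triple $(\Xi,A,F)$, smooth up to the boundary, satisfying:

- **(H1)** $A$ is symmetric and uniformly positive definite. In pipe $i$, $A=\operatorname{diag}(\alpha_i,B_i(y))$ with $\alpha_i$ constant.
- **(H2)** In pipe $i$, $F=b_i(y,u)e_i+R(\xi,u)$ for $u\in[0,1]$. Here $b_i$ is smooth, and $R$ and its first derivatives are $O(e^{-\beta s})$ for some $\beta>0$.
- **(H3)** The constants $0$ and $1$ are solutions: $F(\cdot,0)$ and $F(\cdot,1)$ are divergence-free and tangent to the wall.

An example is $F=V(\xi)g(u)$, with $g$ any smooth function and $V$ a Darcy or Stokes flow. Constants $C$ depend only on the junction.

Define the averaged flux, the Kruzhkov flux and the Godunov flux by
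$$
f_i(u)=\int_{\omega_i}b_i(y,u)\,dy,\qquad q_i(u,c)=\operatorname{sgn}(u-c)\big(f_i(u)-f_i(c)\big),
$$
$$
G_i(u,c)=\min_{[u,c]}f_i\ \ (u\le c),\qquad G_i(u,c)=\max_{[c,u]}f_i\ \ (u\ge c).
$$
Write $\mathbf J[w]=F(\xi,w)-A\nabla w$. Let $\operatorname{Sgn}$ be the set-valued sign, with $\operatorname{Sgn}0=[-1,1]$.

For $a\in[0,1]^N$ and $L\ge1$, the **cell problem** is
$$
\operatorname{div}\mathbf J[K]=0\text{ in }\Xi_L,\qquad \mathbf J[K]\cdot\nu=0\text{ on the wall},\qquad K=a_i\text{ at the end of pipe }i. \tag{2.2}
$$
Its fluxes $J_i=\int_{\omega_i}\mathbf J[K]\cdot e_i\,dy$ do not depend on $s$.

**Theorem 1 (the vertex law).** *Problem (2.2) has a solution with values in $[0,1]$. There is a map $\mathcal F:[0,1]^N\to\mathbb R^N$ such that every such solution satisfies $|J-\mathcal F(a)|\le CL^{-1/2}$. Put*
$$\mathcal G=\{k\in[0,1]^N:\ f_i(k_i)=\mathcal F_i(k)\text{ for all }i\}.$$

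*(a) $\mathcal F$ is Lipschitz, $\sum_i\mathcal F_i=0$, and $\mathcal G$ contains $(0,\dots,0)$ and $(1,\dots,1)$.*

*(b) $\sum_i\sigma_i(\mathcal F_i(a)-\mathcal F_i(a'))\le0$ whenever $\sigma_i\in\operatorname{Sgn}(a_i-a_i')$.*

*(c) For every $a$ there is $k\in\mathcal G$ with $\mathcal F_i(a)=f_i(k_i)=G_i(k_i,a_i)$ for all $i$.*

A **solution on the graph** is a family $v_i\in C([0,\infty);L^1_{loc}[0,\infty))$ with values in $[0,1]$ that satisfies two conditions. First, for all $c\in[0,1]$,
$$
m_i\partial_t|v_i-c|+\partial_sq_i(v_i,c)\le0\qquad(t,s>0). \tag{2.3}
$$
Second, there is a measurable map $k:(0,\infty)\to\mathcal G$ such that, for a.e. $t$ and all $c$,
$$
\operatorname*{ess\,lim}_{s\downarrow0}q_i(v_i(t,s),c)=q_i(k_i(t),c). \tag{2.4}
$$

Let $v_i^0:(0,\infty)\to[0,1]$ have bounded variation, and put $M=1+\sum_i\operatorname{TV}(v_i^0)$. Let $u^\varepsilon(0)$ equal $v_i^0$ in pipe $i$ and take any values in $[0,1]$ in the node. The error is
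$$
E_\varepsilon(t)=\sum_i\int_0^\infty\!\!\int_{\omega_i}|u^\varepsilon(t,s,\varepsilon y)-v_i(t,s)|\,dy\,ds .
$$

**Theorem 2 (convergence).** *There is a unique solution $v$ on the graph with data $v^0$. For all $t\ge0$ and $\varepsilon>0$,*
$$E_\varepsilon(t)\le CM\,\varepsilon^{1/4}(t+\varepsilon)^{3/4}.$$

**Theorem 3 (sharpness).** *Let $0<\varpi(\varepsilon)=o(\varepsilon^{1/4})$. There are a junction, a sequence $\varepsilon_n\to0$ and a sequence of data with $M\le2$ such that $\sup_{t\le1}E_{\varepsilon_n}(t)/\varpi(\varepsilon_n)\to\infty$.*

The vanishing-viscosity coupling of [1] is $\mathcal F^{VV}_i(a)=G_i(p,a_i)$, where $p$ is any root of $\sum_iG_i(p,a_i)=0$. For linear fluxes this is *complete mixing*: every outlet receives the flow-weighted mean of the inlet values.

**Theorem 4 (the classical couplings).**

*(i) If $A$ is replaced by $A/\mathrm{Pe}$ with $0<\mathrm{Pe}\le1$, then $|\mathcal F-\mathcal F^{VV}|\le C\sqrt{\mathrm{Pe}}$.*

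*(ii) Let $F=V(\xi)u$, so that $f_i=Q_iu$, and assume that all $Q_i\ne0$. Let $i$ range over inlets ($Q_i<0$) and $j$ over outlets ($Q_j>0$). Then $\mathcal G$ is given by $Q_jk_j=\sum_iP_{ji}k_i$, where $P$ belongs to the polytope*
$$\Pi=\Big\{P_{ji}\ge0:\ \sum_iP_{ji}=Q_j,\ \sum_jP_{ji}=|Q_i|\Big\}.$$
*The matrices of junctions in $\mathbb R^3$ with $A=I$ and these flow rates are dense in $\Pi$.*

*(iii) In (ii), let $Q=(-1,-1,1,1)$. Suppose that a reflection preserves the junction and exchanges the pipes $1\leftrightarrow2$ and $3\leftrightarrow4$. Suppose that the part of $\Xi$ on one side of the mirror is connected and contains pipes $1$ and $3$. Then $P_{31}>1/2$, so mixing is not complete.*

With one inlet or one outlet, $\Pi$ is a point, and we recover the source-free conditions of [16]. In every other case, no rule based only on flow rates can be correct. Part (iii) covers the ordinary symmetric cross with adjacent inlets.

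**Theorem 5 ($L^1$-contraction is not sufficient).** *Take five edges with $f_i=-u$ and five with $f_i=u$. There is a polynomial map $\mathcal F^*$ satisfying (a)–(c), and hence generating an $L^1$-contractive semigroup, such that $\|\mathcal F-\mathcal F^*\|_\infty\ge1/20$ for every junction with these averaged fluxes.*

## 3. The cell problem

### Basic tools

Let $\varepsilon=1$. Standard parabolic theory and (H3) give solutions with values in $[0,1]$. Throughout, $S$ is a standard smooth nondecreasing approximation of $\operatorname{sgn}$. Testing the difference of two equations with $\zeta S(U-U')$, where $\zeta\ge0$, gives Kato's inequality
$$
\frac d{dt}\int\zeta|U-U'|\le\int\operatorname{sgn}(U-U')\,(\mathbf J[U]-\mathbf J[U'])\cdot\nabla\zeta . \tag{3.1}
$$
Here $\zeta$ need not vanish on the wall. The comparison principle and $L^1$-contraction follow as usual.

Let $w\in H^1_{loc}$ take values in $[0,1]$. We have
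$$F(\xi,w)\cdot\nabla w=\operatorname{div}\int_0^wF\,dz-\int_0^w\operatorname{div}_\xi F\,dz,$$
and both $\operatorname{div}_\xi F$ and $F\cdot\nu$ decay exponentially. Hence, uniformly in $L$,
$$
\Big|\int_{\Xi_L}F(\xi,w)\cdot\nabla w\Big|\le C. \tag{3.2}
$$
If $\zeta\in H^1$ is supported in a pipe and $|\zeta|\le\phi(s)$, integration by parts gives
$$
\Big|\int R(\xi,w)\cdot\nabla\zeta\Big|\le C\int\phi\,e^{-\beta s}(1+|\nabla w|). \tag{3.3}
$$
On $\Xi_L$, with $|\zeta|\le1$, the end of the pipe adds at most $Ce^{-\beta L}$.

A bar denotes the cross-sectional mean. The function $\hat q_i(y,u,c)=\operatorname{sgn}(u-c)(b_i(y,u)-b_i(y,c))$ is Lipschitz in $(u,c)$. Poincaré's inequality therefore gives
$$
\Big|\int_{\omega_i}\hat q_i(y,w,w')\,dy-q_i(\bar w,\bar w')\Big|\le C\big(\|\nabla w\|_{L^2(\omega_i)}+\|\nabla w'\|_{L^2(\omega_i)}\big). \tag{3.4}
$$

### Existence and energy

Extend $F$ constantly in $u$ outside $[0,1]$. Schauder's fixed point theorem gives a solution of (2.2). Testing with $(K-1)_+$ and $K_-$ and using (H3) gives $0\le K\le1$. If $\zeta\in H^1(\Xi_L)$ equals a constant $\zeta_i$ at end $i$, then
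$$
\int_{\Xi_L}\mathbf J[K]\cdot\nabla\zeta=\sum_i\zeta_iJ_i . \tag{3.5}
$$
In particular $\sum J_i=0$. Take $\zeta=K$ and use (3.2) together with $|J_i|\le C(1+\|\nabla K\|_2)$. This gives $\|\nabla K\|_2\le C$, so
$$
\gamma(s):=e^{-\beta s}+\sum_i\|\nabla K(s,\cdot)\|_{L^2(\omega_i)}\quad\text{satisfies}\quad\int_0^L\gamma^2\,ds\le C. \tag{3.6}
$$
Put $D_i(u,c)=|f_i(u)-G_i(u,c)|$.

**Lemma 6.** *For a.e. $s\in(0,L)$, the means $\kappa_i=\bar K_i(s)$ satisfy*
$$
|f_i(\kappa_i)-J_i|+D_i(\kappa_i,a_i)\le C\gamma(s), \tag{3.7}
$$
$$
\operatorname{sgn}(a_i-c)(J_i-f_i(c))\le q_i(\kappa_i,c)+C\gamma(s)\quad\text{for all }c\in[0,1]. \tag{3.8}
$$
*If $K'$ is a second cell solution, with data $a'$ and length $L'\ge L$, then*
$$
\sum_iq_i(\kappa_i,\kappa_i')\le C(\gamma+\gamma')(s). \tag{3.9}
$$

*Proof.* The bound on $f_i(\kappa_i)-J_i$ follows from the definition of $J_i$ and Poincaré's inequality.

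Let $\theta$ rise linearly from $0$ to $1$ on a short interval starting at $s$. Take $\zeta=\theta S(K-c)$ in pipe $i$, and zero elsewhere. Subtract the identity $\int b_i(y,c)\partial_s\zeta=S(a_i-c)f_i(c)$ from (3.5). Of the two terms containing $S'$, the diffusive one is nonpositive and the convective one tends to zero as $S\to\operatorname{sgn}$. By (3.3),
$$
\operatorname{sgn}(a_i-c)(J_i-f_i(c))\le\int\theta'\big(\hat q_i(y,K,c)+\alpha_i|\partial_sK|\big)+Ce^{-\beta s}.
$$
Use (3.4) and shrink the interval at a Lebesgue point of $\gamma$. This gives (3.8).

If $\kappa_i<c<a_i$, then (3.8) reads $J_i+f_i(\kappa_i)\le2f_i(c)+C\gamma$. Thus $f_i(\kappa_i)$ is within $C\gamma$ of $\min_{[\kappa_i,a_i]}f_i$. The case $\kappa_i>a_i$ is symmetric, and (3.7) follows.

For (3.9), apply (3.1) to $K,K'$, with $\zeta=1$ in the node and $\zeta=1-\theta$ in every pipe. Then use (3.4). ∎

**Lemma 7.** *For $\kappa,\kappa',a,a'\in[0,1]$ and $\sigma\in\operatorname{Sgn}(a-a')$,*
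$$\sigma(f_i(\kappa)-f_i(\kappa'))\le q_i(\kappa,\kappa')+2D_i(\kappa,a)+2D_i(\kappa',a').$$

*Proof.* By symmetry assume $\kappa\ge\kappa'$, so that $q_i(\kappa,\kappa')=f_i(\kappa)-f_i(\kappa')$. If $\sigma=1$ there is nothing to prove. Otherwise $a\le a'$. Since $G_i$ is nondecreasing in its first argument and nonincreasing in its second, $G_i(\kappa,a)\ge G_i(\kappa',a')$. Hence $-q_i(\kappa,\kappa')\le D_i(\kappa,a)+D_i(\kappa',a')$. Multiply by $1-\sigma\in[0,2]$. ∎

### Proof of Theorem 1

For any $\tilde a\in[0,1]^N$ and $\sigma_i\in\operatorname{Sgn}(\tilde a_i-a_i')$, the two lemmas give
$$
\sum_i\sigma_i(J_i-J_i')\le C(\gamma+\gamma')(s)+2\sum_iD_i(\kappa_i,\tilde a_i). \tag{3.10}
$$
By (3.6), we can choose $s$ with $\gamma+\gamma'\le CL^{-1/2}$.

Take $\tilde a=a=a'$. The signs $\sigma_i$ are then arbitrary, so $|J-J'|\le CL^{-1/2}$. This defines $\mathcal F(a)$ and gives the stated rate. Taking $\tilde a=a$ with general $a'$ gives (b). Taking $\tilde a=a'$ and using (3.7) gives
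$$
|J-J'|\le C(\gamma+\gamma')(s)+C\min\{|a-a'|,\ |\kappa-a'|\}. \tag{3.11}
$$
So $\mathcal F$ is Lipschitz. The rest of (a) follows from $\sum J_i=0$ and (H3).

For (c), fix $\eta>0$ and a finite $\eta$-net of $[0,1]^N$. For large $L\ge\eta^{-2}$, (3.6) provides a single $s$ at which $\gamma\le\eta$, both for the data $a$ and for every point of the net. Apply (3.11) with $a'$ the net point nearest to $\kappa$. Together with (3.7), this gives
$$|\mathcal F(a)-\mathcal F(\kappa)|+|\mathcal F_i(a)-f_i(\kappa_i)|+D_i(\kappa_i,a_i)\le C\eta .$$
Any limit point $k$ of $\kappa$ as $\eta\to0$ satisfies (c). ∎

## 4. The problem on the graph

This section uses only properties (a)–(c). First observe that
$$
a\in\mathcal G\iff\sum_iq_i(a_i,k_i)\le0\ \text{ for all }k\in\mathcal G. \tag{4.1}
$$
The forward implication follows from (b). For the converse, take $k$ from (c). The identity $f_i(k_i)=G_i(k_i,a_i)$ implies $q_i(a_i,k_i)=|f_i(a_i)-f_i(k_i)|$. Hence $f_i(a_i)=f_i(k_i)=\mathcal F_i(a)$.

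**Proposition 8.** *Solutions on the graph are $L^1$-contractive, hence unique. For $BV$ data a solution exists, and for $z>0$,*
$$
\|v(t)-v(t')\|_1\le CM|t-t'|,\qquad\|v(t,\cdot+z)-v(t)\|_1\le CM(z+\sqrt{zt}). \tag{4.2}
$$

*Proof. Contraction.* For two solutions, Kruzhkov's theorem [14] gives $m_i\partial_t|v_i-v_i'|+\partial_sq_i(v_i,v_i')\le0$ for $s,t>0$. The limit in (2.4) is uniform in $c$, because $q_i$ is Lipschitz. So $q_i(v_i,v_i')\to q_i(k_i,k_i')$ as $s\downarrow0$. By (4.1) these boundary terms have nonpositive sum.

*Construction.* On a mesh of size $\Delta$, start from the cell averages of $v^0$ and solve
$$
m_i\Delta\,\dot w_{i,j}=g_{i,j-1}-g_{i,j}\quad(j\ge1),
$$
where $g_{i,j}=G_i(w_{i,j},w_{i,j+1})$ for $j\ge1$ and $g_{i,0}=\mathcal F_i(w_{1,1},\dots,w_{N,1})$. Arguments of the fluxes are projected onto $[0,1]$. This is a Lipschitz ODE in $w(0)+\ell^1$.

In (b), take $a\ge a'$ with $a_i=a_i'$, $\sigma_i=-1$ and all other signs $+1$. With (a), this shows that $\mathcal F_i$ is nondecreasing in $a_l$ for $l\ne i$. Since $0$ and $1$ are equilibria, it follows that $0\le w\le1$.

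Monotonicity of $G_i$ gives
$$
\big(\operatorname{sgn}(c-c')-\operatorname{sgn}(u-u')\big)\big(G_i(u,c)-G_i(u',c')\big)\le0. \tag{4.3}
$$
Together with (b), this makes the scheme contractive in the norm $\sum m_i\Delta|w_{i,j}|$. Comparing $w$ with its time translates gives
$$
\sum_{i,j}|g_{i,j}-g_{i,j-1}|\le CM\quad\text{for all }t. \tag{4.4}
$$

Next we prove a $BV$ bound away from the vertex, in the spirit of [5]. Drop the index $i$, and put $d_j=g_{j+1}-g_j$ and $\sigma_j=\operatorname{sgn}(w_{j+1}-w_j)$. For $j\ge2$, (4.3) gives
$$
m\Delta\frac d{dt}|w_{j+1}-w_j|=\sigma_j(d_{j-1}-d_j)\le\sigma_{j-1}d_{j-1}-\sigma_jd_j .
$$
Multiply by $\min\{1,(j-1)\Delta/r\}$, sum by parts and use (4.4). The variation of $w(t)$ on $\{s>r+\Delta\}$ is then at most $CM(1+t/r)$.

A subsequence therefore converges in $L^1_{loc}$, locally uniformly in $t$, to some $v$. The limit satisfies the first bound in (4.2), and also
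$$\|v(t,\cdot+z)-v(t)\|_1\le Cr+CMz(1+t/r).$$
Choosing $r=\sqrt{zt}$ gives the second bound.

The usual discrete entropy inequalities [8] give (2.3). Every $k\in\mathcal G$ is an equilibrium of the scheme. So the same inequalities, with (b) at the vertex, give
$$
\sum_i\iint m_i|v_i-k_i|\,\varphi_t+q_i(v_i,k_i)\,\varphi_s\ge0 \tag{4.5}
$$
for $0\le\varphi\in C_c^\infty((0,\infty)\times[0,\infty))$.

*Traces.* On bounded time intervals, (2.3) and (4.2) bound $\partial_sq_i(v_i,c)$ from above by a finite measure. Since $q_i$ is bounded, $\partial_sq_i(v_i,c)$ is itself a finite measure. Thus for a.e. $t$ the limit in (2.4) exists for all rational $c$, and hence for all $c$. It equals $q_i(k_i(t),c)$ with $k_i(t)=\operatorname{ess\,lim\,sup}_{s\downarrow0}v_i(t,s)$.

Finally, concentrate $\varphi$ at $s=0$ in (4.5), for $k$ in a countable dense subset of $\mathcal G$. Then (4.1) shows that $k(t)\in\mathcal G$ for a.e. $t$. ∎

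## 5. Proof of Theorem 2

We double the variables as in [14, 15]. Shear is removed by a corrected entropy, and the vertex term is controlled by cell solutions. The proof needs neither a spatial $BV$ bound up to the vertex nor any time regularity of the trace $k(t)$.

### Step 0: reductions

The scaling $(t,x)\mapsto(t/\varepsilon,x/\varepsilon)$ preserves $M$ and the problem on the graph. So let $\varepsilon=1$, and write $U=u^1$ and $E=E_1$. It suffices to prove
$$E(t_1)\le CMT^{3/4}\qquad\text{for }t_1\le T\text{ and }T\ge T_0,$$
where $T_0\ge1$ depends only on the junction.

Replace $U(0)$ by the function $U^0$ that vanishes in the node and equals a unit-scale mollification of $v_i^01_{s>2}$ in pipe $i$. By contraction, this changes $U(t)$ by at most $CM$ in $L^1$. Both $\operatorname{div}\mathbf J[U^0]$ and $\mathbf J[U^0]\cdot\nu$ have $L^1$ norm at most $CM$. Kato's inequality with these sources gives $\|U(t)-U^0\|_1\le CMt$. By contraction,
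$$\|U(t)-U(t')\|_1\le CM|t-t'|.$$
Now test the equation with $U$ times a cutoff located far out in the pipes. The time derivative contributes at most $\|U(T)-U(0)\|_1$. The convective and cutoff terms contribute at most $CT$, by (3.2) and an integration by parts. Therefore
$$
\int_0^T\|\nabla U\|_2^2\,dt\le CMT. \tag{5.1}
$$

Put $\delta=T^{1/2}$ and $h=T^{3/4}$. We write $\mathcal E(t)$ for any quantity of the form $CT^{-1/4}(M+\|\nabla U(t)\|_2^2)$. By (5.1), $\int_0^T\mathcal E\le CMh$.

Let $\rho(z)=(\pi\delta)^{-1}\operatorname{sech}(z/\delta)$, so that $\int\rho=1$ and $|\rho^{(l)}|\le C\delta^{-l}\rho$. Let $\theta(s)$ be a smooth nondecreasing cutoff at scale $\delta$, equal to $0$ in the node and for $s\le\delta$, and to $1$ for $s\ge2\delta$. Note that $\|\theta'\|_2\le CT^{-1/4}$.

Extend $v$ by its trace, setting $v_i(\tau,r)=k_i(\tau)$ for $r<0$. Below, $U=U(t,s,y)$, $v=v_i(\tau,r)$ and $\rho=\rho(s-r)$, with $t\le T$ and $\tau\le2T$. Write
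$$\langle X\rangle=\sum_i\int_0^\infty\!\!\int_{\omega_i}\int_{\mathbb R}X\,dr\,dy\,ds,\qquad W(t,\tau)=\langle\theta\rho\,|U-v|\rangle .$$
Since $\sqrt{\delta T}=h$, (4.2) gives
$$
\big\langle\rho\,|v(\tau,s)-v(\tau,r)|\big\rangle\le CMh,\qquad|W(t,\tau)-E(t)|\le CM(h+|t-\tau|). \tag{5.2}
$$

### Step 1: a corrected entropy inequality in the pipes

Drop the index $i$. For each $u$, let $\chi(\cdot,u)$ be the mean-zero solution of
$$
-\operatorname{div}_y(B\nabla_y\chi)=\partial_ub-f'/m\ \text{ in }\omega,\qquad B\nabla_y\chi\cdot\nu=0 .
$$
This is the corrector of Taylor dispersion. We use it in a perturbed test function, in the spirit of [9]. Define
$$
H=\operatorname{sgn}(u-c)\int_c^u\chi\,dz,\qquad\hat H=\operatorname{sgn}(u-c)\int_c^u\chi\,\partial_ub\,dz .
$$
Both functions are Lipschitz in $(u,c)$ and bounded by $C|u-c|$.

Fix $c$ and $r$, and put $\phi=\theta\rho$ and $\psi=\theta\rho'$, as functions of $s$. If $T_0$ is large, then $|\chi\psi|\le\phi$. Test the equation with
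$$\zeta=S(U-c)\big(\phi+\chi(y,U)\psi\big),$$
and let $S\to\operatorname{sgn}$. The time derivative gives $\frac d{dt}\int(\phi|U-c|+\psi H)$. The right side, $\int\mathbf J[U]\cdot\nabla\zeta$, splits into five contributions.

1. Convection gives $-\int\partial_ub\,\partial_sU\,\zeta\to\int(\phi'\hat q+\psi'\hat H)$.

2. The diffusion terms in which the derivative of $\zeta$ falls on $U$ give
$$-\int\big(S'(\phi+\chi\psi)+S\psi\,\partial_u\chi\big)A\nabla U\cdot\nabla U\le C\int|\psi||\nabla U|^2 .$$

3. Those in which it falls on $\phi$ or $\psi$ give $-\int\alpha\,\partial_sU\,S\,(\phi'+\chi\psi')$. Since $\phi'=\psi+\theta'\rho$, the limit is at most
$$\alpha\int\big(\theta'\rho\,|\partial_sU|+\psi'|U-c|+\psi''H\big).$$

4. The remaining diffusion term is $-\int\psi\,S\,B(\nabla_y\chi)(y,U)\cdot\nabla_yU$. Apply the divergence theorem on $\omega$ to the field $\int_c^US(z-c)B\nabla_y\chi(y,z)\,dz$, which is tangent to $\partial\omega$. By the equation for $\chi$, the term tends to $\int\psi\,(q/m-\hat q)$.

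5. The term containing $R$ is bounded by (3.3).

The terms $\psi\hat q$ in items 1 and 4 cancel. We obtain
$$
\begin{aligned}
\frac d{dt}\int(\phi|U-c|+\psi H)\le{}&\int\Big(\psi\frac qm+\theta'\rho\,\hat q+\psi'(\hat H+\alpha|U-c|)+\alpha\psi''H\Big)\\
&+C\int\Big(\theta'\rho|\nabla U|+|\psi||\nabla U|^2+\phi e^{-\beta s}(1+|\nabla U|)\Big).
\end{aligned}
$$

Put $c=v(\tau,r)$, integrate over $r\in\mathbb R$, and sum over the pipes. The second line contributes at most $\mathcal E$. By (3.4) and Poincaré's inequality, replacing $\theta'\rho\,\hat q$ by $\theta'\rho\,q/m$ also costs at most $\mathcal E$.

For $l=0,1,2$ we have $\int\psi^{(l)}dr=0$ and $|\psi^{(l)}|\le C\delta^{-1-l}\rho$. So if $\Gamma(y,u,c)$ is Lipschitz in $c$, we may subtract $\Gamma(y,U,v(\tau,s))$ and use (5.2) to get
$$|\langle\psi^{(l)}\Gamma(y,U,v)\rangle|\le CMh\,\delta^{-1-l}.$$
For $l\ge1$ this is at most $\mathcal E$. For $l=0$ it is at most $CM\delta$. With $X_1=\langle\psi H\rangle$, we conclude that
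$$
\partial_t(W+X_1)\le\big\langle(\theta\rho'+\theta'\rho)\,q(U,v)/m\big\rangle+\mathcal E,\qquad|X_1|\le CM\delta. \tag{5.3}
$$

### Step 2: the entropy inequality for $v$

Fix $(t,s,y)$ and put $c=U(t,s,y)$. Use the test function
$$
\Phi(r)=\theta(s)\rho(s-r)+\theta'(s)\int_r^\infty\rho(s-r')\,dr' .
$$
It satisfies $\Phi\ge0$, $\Phi'=-(\theta\rho'+\theta'\rho)$ and $\Phi(-\infty)=\theta'(s)$. By (2.3) and (2.4),
$$
\begin{aligned}
m\,\partial_\tau\int_0^\infty\Phi|v-c|\,dr&\le\int_0^\infty\Phi'q(v,c)\,dr+\Phi(0)\,q(k(\tau),c)\\
&=\int_{\mathbb R}\Phi'q(v,c)\,dr+\theta'(s)\,q(k(\tau),c).
\end{aligned}
$$
Divide by $m$, integrate in $(s,y)$ and sum. The quantity $X_2=\langle1_{r>0}\Phi|U-v|\rangle-W$ satisfies $|X_2|\le C\delta$. We get
$$
\partial_\tau(W+X_2)\le-\big\langle(\theta\rho'+\theta'\rho)\,q(U,v)/m\big\rangle+Y(t,k(\tau)), \tag{5.4}
$$
where
$$Y(t,k)=\sum_i\frac1{m_i}\iint\theta'\,q_i(U,k_i)\,dy\,ds .$$

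### Step 3: the vertex term

Fix $k\in\mathcal G$. Let $K$ solve (2.2) with $a=k$ and $L=3\delta$. Theorem 1 gives $|J_i-f_i(k_i)|\le C\delta^{-1/2}$. So (3.8) yields, for all $c$,
$$q_i(k_i,c)\le q_i(\bar K_i(s),c)+C\gamma(s)+C\delta^{-1/2}.$$
Take $c=\bar U_i(t,s)$, multiply by $\theta'$ and integrate. By (3.6) and Poincaré's inequality,
$$Y(t,k)\le\sum_i\int\theta'\,q_i(\bar U_i,\bar K_i)\,ds+\mathcal E.$$
Now apply (3.1) to $U$ and $K$ with $\zeta=1-\theta$, and use (3.4). With $X_3=\int(1-\theta)|U-K|$, we obtain
$$
Y(t,k)\le-\partial_tX_3+\mathcal E,\qquad0\le X_3\le C\delta, \tag{5.5}
$$
uniformly in $k\in\mathcal G$.

### Step 4: doubling in time

Let $\lambda\ge0$ be smooth and supported in $(0,h)$, with $\int\lambda=1$ and $\int|\lambda'|\le C/h$. Multiply (5.3) and (5.4) by $\lambda(\tau-t)$, integrate over $0<t<t_1$ and $\tau>0$, and add.

The bracketed flux terms cancel. After integration by parts, so do the terms containing $W\lambda'$. For each fixed $\tau$, estimate the $t$-integral of $\lambda Y$ by (5.5) with $k=k(\tau)$. The result is
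$$
\int W(t_1,\tau)\lambda(\tau-t_1)\,d\tau\le\int W(0,\tau)\lambda(\tau)\,d\tau+CM\delta\Big(1+\frac Th\Big)+\int_0^T\mathcal E\,dt .
$$
Since $\delta T/h=h$, (5.2) gives $E(t_1)\le E(0)+CMh\le CMT^{3/4}$. ∎

**Remark (finite networks).** Suppose junctions with $R=0$ for large $s$ are joined along the edges of a finite metric graph. The bound $CM\varepsilon^{1/4}$ then holds on bounded time intervals, with each vertex carrying its own law. Three changes are needed:

- In Proposition 8, use a weight that vanishes at both ends of each edge.
- Cut off $\theta$, and extend $v$ by its trace, at both ends.
- In Step 2, take $\Phi=\theta\rho+(\theta')_+\int_r^\infty\rho(s-r')dr'+(\theta')_-\int_{-\infty}^r\rho(s-r')dr'$.

The identity $\Phi'=-(\theta\rho'+\theta'\rho)$ is unchanged, and Step 3 applies at each vertex separately.

**Remark (viscosity on the graph).** The proof also applies when $\Xi$ is the star graph itself, with each $\omega_i$ a point and $\chi=0$. This gives the rate $\varepsilon^{1/4}$ for the approximation of [1, 7].

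## 6. Proof of Theorem 3

The idea is that a vertex can turn weak fast waves into strong slow ones, which diffusion then erases.

For $n\ge2$ put $c_n=2^{-n}$ and $a_n=2^{-n-3}$. Choose $0<\lambda_n\le2^{-n^2}$ so small that
$$\varpi(\lambda_n^4)+\lambda_n^4\le a_n\lambda_n/n.$$
There is a smooth increasing bijection $g$ of $[0,1]$ with $g'=\lambda_n$ on $I_n=[c_n-a_n,c_n+a_n]$. To construct it, interpolate $g'$ with a dyadic partition of unity and normalize near $u=1$.

Let $\Xi=\mathbb R\times\omega$ with $|\omega|=1$, and let $A=I$. Take the axial flux
$$b(x,u)=(1-\vartheta(x))u+\vartheta(x)g(u),$$
where $\vartheta$ rises smoothly from $0$ to $1$ on $[-1,0]$. Then $f_1=-u$ and $f_2=g$. By (a) and (c), $\mathcal G=\{k_1=g(k_2)\}$.

Drop the index $n$ and put $\varepsilon=\lambda^4$. Take
$$v_1^0(s)=g\big(c+a\sin(\min(s,1)/\lambda)\big),\qquad v_2^0=c .$$
Then $M\le2$, and for $t\le1$,
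$$v_2(t,s)=c+a\sin(z_+/\lambda^2),\qquad z=\lambda t-s.$$

We first confine the viscous solution to $I_n$ in pipe 2. Let $K_\pm=c\pm a$ for $x\ge0$, and continue these functions backwards by
$$K_\pm'=b(x,K_\pm)-g(c\pm a).$$
They are stationary solutions, and ODE comparison gives $0<K_-<K_+<1$. Moreover $|K_\pm-g(c\pm a)|\le e^{x+1}$ for $x\le-1$. Clipping the initial datum between $K_-(x/\varepsilon)$ and $K_+(x/\varepsilon)$ therefore changes $E_\varepsilon$ by at most $C\varepsilon$.

After clipping, the solution takes values in $I_n$ in pipe 2. Its cross-sectional mean $u$ then solves $u_t+\lambda u_s=\varepsilon u_{ss}$ there.

Fix nonzero, nonnegative functions $\mu_1\in C_c^\infty(\frac12,1)$ and $\mu_2\in C_c^\infty(0,\frac12)$. Put
$$\varphi=\mu_1(t)\,\mu_2(z/\lambda)\sin(z/\lambda^2),\qquad\mathcal L\varphi=\varphi_t+\lambda\varphi_s+\varepsilon\varphi_{ss}.$$
The support of $\varphi$ lies in $\{s>0,\ z>0\}$, and $|\mathcal L\varphi|\le C$. We have $\iint u\,\mathcal L\varphi=0$. On the other hand, for large $n$,
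$$
\iint v_2\,\mathcal L\varphi=\varepsilon\iint\partial_s^2v_2\,\varphi=-a\iint\mu_1\mu_2\sin^2(z/\lambda^2)\le-a\lambda/C .
$$
Hence $\sup_{t\le1}E_\varepsilon\ge a\lambda/C-C\lambda^4$. The choice of $\lambda_n$ finishes the proof. ∎

## 7. Proof of Theorem 4

**(i)** Take $L$ large, depending on $\mathrm{Pe}$. By (c), $|J|\le C$. Then (3.2) and (3.5) give $\|\nabla K\|_2^2\le C\,\mathrm{Pe}$. By Poincaré's inequality on $\Xi_1$, the values $p_i=\bar K_i(0)$ lie within $C\sqrt{\mathrm{Pe}}$ of a common $p'\in[0,1]$.

In the variable $z=\mathrm{Pe}\,s/(\alpha_im_i)$, the definition of $J_i$ becomes
$$
\partial_z\bar K_i=f_i(\bar K_i)-J_i+\mathrm{err},\qquad\int\mathrm{err}^2\,dz\le C\,\mathrm{Pe}.
$$
Suppose that $\bar K_i$ crosses upwards an interval of length $\eta$ on which $f_i\le J_i-\eta$. During the crossing,
$$\mathrm{err}^2\ge(\partial_z\bar K_i+\eta)_+^2\ge4\eta\,\partial_z\bar K_i,$$
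so $\int\mathrm{err}^2\ge4\eta^2$. This is impossible for $\eta=C_1\sqrt{\mathrm{Pe}}$ with $C_1$ large. Downward crossings with $f_i\ge J_i+\eta$ are excluded in the same way.

By (3.6) and (3.7), for large $L$ the function $\bar K_i$ reaches a value $\kappa_i$ with $|f_i(\kappa_i)-J_i|+D_i(\kappa_i,a_i)\le\eta$. The crossing argument then gives $|G_i(p_i,\kappa_i)-J_i|\le C\eta$.

The number $G_i(p_i,a_i)$ lies between $G_i(p_i,\kappa_i)$ and $G_i(\kappa_i,a_i)$. This follows from the definition if $\kappa_i$ is between $p_i$ and $a_i$, and from monotonicity otherwise. Hence $|J_i-G_i(p',a_i)|\le C\eta$. Finally, $\sum J_i=0$ and each $G_i(\cdot,a_i)$ is nondecreasing, so
$$\sum_i|G_i(p',a_i)-G_i(p,a_i)|=\Big|\sum_iG_i(p',a_i)\Big|\le C\eta .$$

**(ii)** Whenever $f_i=Q_iu$ with $Q_i\neq0$, property (c) gives $k_i=a_i$ and $\mathcal F_i(a)=Q_ia_i$ at the inlets. By (4.1), two elements of $\mathcal G$ that agree at the inlets are equal. So $\mathcal F$ depends only on the inlet values.

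If $F=Vu$, the cell problem is linear, and so is $\mathcal F$. Thus $\mathcal F_j(a)=\sum_iP_{ji}a_i$. Property (a) gives the row and column sums, and monotonicity gives $P\ge0$.

For density, let $P^*\in\Pi$. End each pipe in its own chamber. Join each inlet chamber $i$ to each outlet chamber $j$ by a tube containing a straight cylinder of length $\ell$ and fixed cross-section. In $\mathbb R^3$ the tubes can be made disjoint.

Put $V=\sum P^*_{ji}V_{ji}$. Here $V_{ji}$ is a smooth divergence-free field of unit flow rate, supported near a curve that runs through inlet $i$, tube $(j,i)$ and outlet $j$. In the straight parts it is axial, with a fixed profile.

For large $L$, (3.5) gives
$$\|\nabla K\|_2^2=\sum_{l=1}^N\big(\tfrac12Q_la_l^2-a_lJ_l\big)\le C,$$
with $C$ independent of $\ell$. Cut each straight cylinder at a section where $\|\nabla K\|_{L^2}\le C\ell^{-1/2}$, and let $\kappa_{ji}$ be the mean of $K$ there.

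On the piece containing inlet $i$, apply Kato's inequality to $K$ and the constant solution $a_i$. They agree at the end of the pipe, so
$$\sum_jP^*_{ji}|\kappa_{ji}-a_i|\le C\ell^{-1/2}.$$
Flux balance on the piece containing outlet $j$ now gives $J_j=\sum_iP_{ji}^*a_i+O(\ell^{-1/2})$. Hence $P\to P^*$ as $\ell\to\infty$.

**(iii)** Take $a=(1,0,\frac12,\frac12)$. By uniqueness for the linear cell problem, $K-\frac12$ is odd under the reflection. By the maximum principle it is nonnegative on the side containing pipes 1 and 3.

Along a sequence $L\to\infty$, it converges locally in $C^1$ to a solution whose flux in pipe 1 is $-\frac12$. The limit is therefore nonzero. The strong maximum principle and Hopf's lemma give $c>\frac12$ such that, for large $L$ in this sequence, $K>c$ on the slab $1\le s\le2$ of pipe 3.

Repeat the proof of (3.8) with $\theta'$ supported in this slab, subtracting the exact solution $c$. There are no error terms, and we get $-(J_3-c)\le J_3-c$. Hence $P_{31}=\lim J_3\ge c>\frac12$. ∎

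## 8. Proof of Theorem 5

$L^1$-contraction compares two solutions. A junction obeys further inequalities, which compare several solutions at once.

**Proposition 9.** *Let $\Lambda:\mathbb R^n\to\mathbb R$ be convex, and linear on each cone on which the order of the coordinates is fixed. Consider any junction with $f_i=Q_iu$ and $Q_i\ne0$; the flux $F$ may be nonlinear. Then for all $k^1,\dots,k^n\in\mathcal G$,*
$$\sum_iQ_i\,\Lambda(k_i^1,\dots,k_i^n)\le0 .$$

*Proof.* Let $\mathbf e_l$ be the standard basis of $\mathbb R^n$. Across the hyperplane $\{u^l=u^{l'}\}$, the gradient $\nabla\Lambda$ jumps by a multiple of $\mathbf e_l-\mathbf e_{l'}$. This has two consequences.

First, for Lipschitz $g$, the function $[g](u)=\sum_l\partial_l\Lambda(u)g(u^l)$ is continuous across these hyperplanes, hence Lipschitz. Second,
$$D^2\Lambda=\sum_{l<l'}\mu_{ll'}\,(\mathbf e_l-\mathbf e_{l'})^{\otimes2},$$
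where $\mu_{ll'}\ge0$ is a measure with bounded surface density on $\{u^l=u^{l'}\}$.

Mollify at scale $\eta$. Then
$$0\le\mu^\eta_{ll'}\le C\eta^{-1}1_{|u^l-u^{l'}|\le2\eta},\qquad\sum_l\partial_l\Lambda^\eta(u)g(u^l)=[g](u)+O(\eta).$$

Let $K=(K^1,\dots,K^n)$ be cell solutions on $\Xi_L$ with data $k^1,\dots,k^n$. Let $\zeta=1$ in the node and $\zeta=1-s/L$ in the pipes. Test equation $l$ with $\zeta\,\partial_l\Lambda^\eta(K)$ and sum:
$$
\frac1L\sum_{i,l}\int_0^L\!\!\int_{\omega_i}\partial_l\Lambda^\eta(K)\,\mathbf J[K^l]\cdot e_i=\sum_{l<l'}\int\zeta\,\mu^\eta_{ll'}(K)\,\big(\mathbf J[K^l]-\mathbf J[K^{l'}]\big)\cdot\nabla(K^l-K^{l'}).
$$
On the right, the diffusive part is nonpositive. The convective part is bounded by a sum of terms
$$C\int_{0<|K^l-K^{l'}|\le2\eta}|\nabla(K^l-K^{l'})|,$$
and these tend to zero with $\eta$.

By Poincaré's inequality and (3.6), the left side equals
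$$\frac1L\sum_i\int_0^L[f_i](\bar K_i)\,ds+O(\eta+L^{-1/2}).$$
By homogeneity, $[f_i]=Q_i\Lambda$. By (3.7) and Theorem 1, $\bar K_i^l=k_i^l+O(\gamma^l+L^{-1/2})$. Let $\eta\to0$ and then $L\to\infty$. ∎

The following example is adapted from Živný, Cohen and Jeavons [21], who showed that some submodular functions of four variables cannot be represented by graph cuts. Take
$$
\begin{aligned}
\Lambda(u)&=\max\Big\{\max_lu^l-\min_lu^l,\ \ u^1+u^2-u^3-u^4\Big\}\\
&=\max_lu^l-\min_lu^l+\big(\min(u^1,u^2)-\max(u^3,u^4)\big)_+ .
\end{aligned}
$$
The first expression shows that $\Lambda$ is convex and 4-Lipschitz in the maximum norm. The second shows that it is linear on each ordering cone.

Label the inlets $1,\dots,5$ and the outlets $\mathsf a,\dots,\mathsf e$. Define a map $\mathsf T$ from sets of inlets to sets of outlets. It sends the empty set to the empty set and the full set to the full set, and otherwise acts as follows.

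| Size | Special sets | All other sets |
|---|---|---|
| 1 | $3\mapsto\mathsf b$, $4\mapsto\mathsf b$ | $\mathsf a$ |
| 2 | $12\mapsto\mathsf{ac}$, $34\mapsto\mathsf{bc}$ | $\mathsf{ab}$ |
| 3 | $145\mapsto\mathsf{abd}$, $235\mapsto\mathsf{abe}$ | $\mathsf{abc}$ |
| 4 | $1235\mapsto\mathsf{abce}$, $2345\mapsto\mathsf{abce}$ | $\mathsf{abcd}$ |

The map preserves cardinality. Comparing consecutive rows shows that it also preserves inclusion.

For $x\in[0,1]^5$, put $\mathcal T^*(x)=\mathbb E\,1_{\mathsf T(Z)}$, where the random set $Z$ contains each $i$ independently with probability $x_i$. The map $\mathcal T^*$ is polynomial, order-preserving and sum-preserving. Comparing $x$ and $x'$ with $\max(x,x')$ shows that it is nonexpansive in $\ell^1$. Therefore
$$\mathcal F^*(a)=\big(-a^{\rm in},\ \mathcal T^*(a^{\rm in})\big)$$
satisfies (a) and (b). It satisfies (c) with $k=(a^{\rm in},\mathcal T^*(a^{\rm in}))$.

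By the first paragraph of the proof of Theorem 4(ii), any junction with these averaged fluxes has $\mathcal F(a)=(-a^{\rm in},\mathcal T(a^{\rm in}))$ for some map $\mathcal T$, and $\mathcal G$ is the graph of $\mathcal T$.

Use as inputs the indicators of the four sets $12$, $34$, $145$, $235$. The five inlets carry the vectors
$$(1,0,1,0),\ (1,0,0,1),\ (0,1,0,1),\ (0,1,1,0),\ (0,0,1,1).$$
Their $\Lambda$-values sum to $5$. By Proposition 9, the corresponding sum over the outlets of any junction is at most $5$.

Under $\mathcal T^*$, the outlets carry
$$(1,0,1,1),\ (0,1,1,1),\ (1,1,0,0),\ (0,0,1,0),\ (0,0,0,1),$$
and their $\Lambda$-values sum to $6$. Hence $5\cdot4\cdot\|\mathcal T-\mathcal T^*\|_\infty\ge1$. ∎
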